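\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{dsfont}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\DeclareMathOperator*{\Glimsup}{\Gamma-\limsup}
\def\Ck{{\rm C}_\kappa}
\def\d{{\rm d}}
\def\D{\mathcal{D}}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\epsilon{\varepsilon}
\def\AG{A_\Gamma}
\def\BG{B_\Gamma}
\def\one{\mathds{1}}
\def\LS{\mathcal{L}_S}
\def\LT{\mathcal{L}_T}
\def\LSplus{\mathcal{L}_S^+}

\begin{document}

\title[Comparison for convex monotone semigroups]
{Convex monotone semigroups and a short proof of their comparison principle}
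\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
 We give a short and self-contained proof of the comparison principle of
 Blessing, Denk, Kupper and Nendel: a convex monotone semigroup lies below
 every $\Gamma$-supersolution of its abstract Cauchy problem. The proof combines
 a chain rule at a fixed time with an average over a short time interval.
 It requires no extension of the semigroup beyond continuous functions, no dual
 representation, no tightness and no minimax theorem, and it works on any metric
 space. The same chain rule yields the comparison of two semigroups by means of
 their upper $\Gamma$-generators. The argument also bypasses an auxiliary statement
 of the original proof for which we provide a counterexample.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this article, we give an elementary proof of the fact that an inequality for
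the generator of a convex monotone semigroup implies an inequality for the
semigroup itself. For a strongly continuous linear semigroup $(S(t))_{t\geq 0}$,
one shows that a solution $u$ of the abstract Cauchy problem is an orbit by
differentiating the mapping
\begin{equation} \label{eq:intro}
 s\mapsto S(t-s)u(s),
\end{equation}
see Pazy~\cite{Pazy83}. Denk et al.\ carried this argument over to convex semigroups
on $L^p$-like spaces~\cite{DKN21} and, using a monotone generator, to lattices of
continuous functions~\cite{DKN23}. In the latter setting, an orbit can leave the
domain of the classical generator. Blessing et al.~\cite{BDKN} therefore work with
the upper $\Gamma$-generator $\AG^+$ on the invariant upper Lipschitz set $\LSplus$.
Their main result~\cite[Theorem~3.6]{BDKN} states that every $\Gamma$-supersolution
of $\partial_t u=\AG^+u$ dominates the semigroup, and it implies that two semigroups
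can be compared through their upper $\Gamma$-generators~\cite[Theorem~3.7]{BDKN}.
This principle underlies the uniqueness statements for smooth test functions and
Chernoff-type approximations in~\cite[Sections~4 and~5]{BDKN}. It has since been
applied to limit theorems~\cite{BK25}, stability~\cite{BKN}, convergence
rates~\cite{BJKL} and risk measures~\cite{FKN}. These works quote the principle,
and we are not aware of a second proof. For sublinear semigroups with local
generators in finite dimensions, related comparison results are obtained by
stochastic methods in Park et al.~\cite{PCP}.

The proof in~\cite{BDKN} estimates the Dini derivative of the
mapping~\eqref{eq:intro}. There, the operator $S(t-s-h)$ and its argument vary
simultaneously with $h$, while the difference quotients are only controlled by an
upper semicontinuous function. To handle this, the semigroup is extended to upper
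semicontinuous and to Borel measurable functions through a dual representation by
measures. The limits are then taken with the help of Prokhorov's theorem, Beer's
parallel functions, the Fenchel--Moreau theorem and Fan's minimax theorem,
see~\cite[Theorem~3.3, Lemma~3.4 and Appendices~A and~C]{BDKN}.

Our proof needs none of these tools, because it never varies the operator and its
argument at the same time. We fix a point $x$ and consider the real function
$w(r,s):=(S(r)u(s))(x)$. For fixed $r$, convexity yields a chain rule, see
Lemma~\ref{lem:chain}, which shows that $\partial_r w\leq\partial_s w$ in the sense
of right Dini derivatives. We then replace the mapping~\eqref{eq:intro} by
\[ s\mapsto\int_{t-\delta}^t\big(S(r-s)u(s)\big)(x)\,\d r. \]
Under the integral, the variation of the operator is removed by a change of
variables, and dominated convergence on an interval does the rest. This
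proves~\cite[Theorem~3.6]{BDKN} without any additional assumption, see
Theorem~\ref{thm:comp}. A second application of the chain rule
gives~\cite[Theorem~3.7]{BDKN}, see Theorem~\ref{thm:comp2}. Apart from Fatou's lemma
and dominated convergence for the Lebesgue measure, we only use the two elementary
lemmas proved in the appendices. In particular, we do not
use~\cite[Theorem~C.3]{BDKN}, which enters the original proof but does not hold as
stated, see Remark~\ref{rem:gap}.

The ingredients have well-known predecessors. Expressing the generator along an orbit
through the directional derivative of $S(t)$ goes back to~\cite{DKN21}
and~\cite[Section~3]{DKN23}, and Lemma~\ref{lem:chain} is a one-sided version of this
formula, see also the proof of~\cite[Theorem~3.7]{BDKN}. Doubling the time variable is
the method of Kru\v{z}kov~\cite{Kruzkov70} and B\'enilan~\cite{Benilan72}, and our
averaging step is closest to the lemma behind the duality method for Markov processes
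in Ethier and Kurtz~\cite[Lemma~4.10 in Chapter~4]{EK86}. The majorants in
Lemma~\ref{lem:major} are the usual Lipschitz regularizations, see
Dal Maso~\cite[Chapter~9]{DalMaso93} and, for a single
function,~\cite[Section~2]{BDKN}. Our contribution is the observation that these
devices alone prove the comparison principle.

\section{Setup and notation}

We use the terminology of~\cite{BDKN}. Let $(X,d)$ be a metric space and let
$\kappa\colon X\to (0,\infty)$ be continuous. In contrast to~\cite{BDKN}, the space
need not be complete or separable and the weight need not be bounded. For
$f\colon X\to [-\infty,\infty)$, we denote by $f^+$ and $f^-$ the positive and the
negative part and set $\|f\|_\kappa:=\sup_{x\in X}|f(x)|\kappa(x)$. The continuous
functions $f\colon X\to\R$ with $\|f\|_\kappa<\infty$ form the space $\Ck$.
Inequalities, infima and decreasing limits $f_n\downarrow f$ are understood pointwise,
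and so are convexity and monotonicity of operators. We call a sequence
$(f_n)_{n\in\N}$ bounded if $\sup_{n\in\N}\|f_n\|_\kappa<\infty$ and bounded above if
$\sup_{n\in\N}\|f_n^+\|_\kappa<\infty$.

\begin{definition}
 The $\Gamma$-limit superior of functions $f_n\colon X\to [-\infty,\infty)$ is given by
 \[ \Big(\Glimsup_{n\to\infty}f_n\Big)(x)
    :=\sup\Big\{\limsup_{n\to\infty}f_n(x_n)\colon x_n\to x\Big\}
    \quad\mbox{for all } x\in X. \]
 For a family indexed by an interval, $\Glimsup_{s\to t}f_s$ is the supremum of
 $\Glimsup_{n\to\infty}f_{s_n}$ over all sequences $s_n\to t$ in that interval.
 The notation $h\downarrow 0$ refers to sequences $0<h_n\to 0$.
\end{definition}

By choosing constant sequences $x_n:=x$, we see that the $\Gamma$-limit superior
dominates the pointwise limit superior.

\begin{definition}
 For operators $S(t)\colon\Ck\to\Ck$, $t\geq 0$, the Lipschitz set and the upper
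 Lipschitz set are
 \begin{align*}
  \LS &:=\Big\{f\in\Ck\colon\limsup_{h\downarrow 0}\tfrac{1}{h}\|S(h)f-f\|_\kappa<\infty\Big\}, \\
  \LSplus &:=\Big\{f\in\Ck\colon\limsup_{h\downarrow 0}\tfrac{1}{h}\|(S(h)f-f)^+\|_\kappa<\infty\Big\},
 \end{align*}
 and the upper $\Gamma$-generator is
 \[ \AG^+f:=\Glimsup_{h\downarrow 0}\frac{S(h)f-f}{h} \quad\mbox{for all } f\in\LSplus. \]
 A function $f\in\Ck$ belongs to the domain $D(A)$ of the generator if there exists
 $Af\in\Ck$ such that $(S(h_n)f-f)/h_n\to Af$ in the mixed topology whenever
 $0<h_n\to 0$. This means that the sequence is bounded and converges uniformly on
 compact sets.
\end{definition}

\section{Chain rule, comparison and uniqueness}

\subsection{Convex monotone semigroups and a chain rule}

We consider the class of semigroups from~\cite[Definition~3.1]{BDKN}. Note that strong
continuity is not required.

\begin{definition}
 A convex monotone semigroup on $\Ck$ is a family $(S(t))_{t\geq 0}$ of operators
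 $S(t)\colon\Ck\to\Ck$ with the following properties:
 \begin{enumerate}[label=(S\arabic*)]
  \item \label{S1} Each $S(t)$ is convex and monotone, and $f_n\downarrow 0$ in $\Ck$
   implies $S(t)f_n\downarrow 0$.
  \item \label{S2} $S(0)$ is the identity and $S(s+t)=S(s)S(t)$ for all $s,t\geq 0$.
  \item \label{S3} $\sup_{t\in [0,T]}\|S(t)\frac{c}{\kappa}\|_\kappa<\infty$ for all
   $c,T\geq 0$.
  \item \label{S4} $\Glimsup_{s\to t}S(s)f\leq S(t)f$ for all $f\in\Ck$ and $t\geq 0$.
 \end{enumerate}
\end{definition}

For $t\geq 0$ and $f,g\in\Ck$, the directional derivative of $S(t)$ at $f$ in the
direction $g$ is the function
\begin{equation} \label{eq:der}
 S'(t,f)g:=\inf_{h>0}\frac{S(t)(f+hg)-S(t)f}{h}.
\end{equation}
By convexity, the quotient is non-decreasing in $h$ and $S'(t,f)$ is subadditive,
see Lemma~\ref{lem:convex}(iv). The next lemma says that the supersolution inequality
is preserved when a fixed operator $S(t)$ is applied.

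\begin{lemma} \label{lem:chain}
 Let $(S(t))_{t\geq 0}$ be a convex monotone semigroup on $\Ck$, $f\in\LSplus$ and
 $t\geq 0$. Then, $S(t)f\in\LSplus$. Moreover, let $(g_n)_{n\in\N}\subset\Ck$ be such
 that $(-g_n)_{n\in\N}$ is bounded above and
 $\Glimsup_{n\to\infty}(\AG^+f-g_n)\leq 0$. Then, for every
 $(h_n)_{n\in\N}\subset (0,\infty)$,
 \[ \Glimsup_{n\to\infty}\left(\AG^+S(t)f-\frac{S(t)(f+h_ng_n)-S(t)f}{h_n}\right)\leq 0. \]
\end{lemma}
\begin{proof}
 Choose $c\geq 0$ with $S(h)f\leq f+\frac{ch}{\kappa}$ for all small $h>0$. For these
 $h$, it holds $S(h)S(t)f=S(t)S(h)f\leq S(t)(f+\frac{ch}{\kappa})$, so that
 Lemma~\ref{lem:convex}(ii) yields $S(t)f\in\LSplus$.

 First, we show that
 \begin{equation} \label{eq:chain}
  \AG^+S(t)f\leq S'(t,f)g \quad\mbox{for all } g\in\Ck \mbox{ with } \AG^+f\leq g.
 \end{equation}
 Let $0<\tau_n\to 0$. Lemma~\ref{lem:major}, applied to $(S(\tau_n)f-f)/\tau_n-g$,
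 provides functions $p_m\downarrow 0$ in $\Ck$ with $S(\tau_n)f\leq f+\tau_n(g+p_m)$ for
 all $n\geq m$. Fix $m\in\N$ and $\lambda>0$. For every $n\geq m$ with
 $\tau_n\leq\lambda$, monotonicity and convexity of $S(t)$ imply
 \begin{align*}
  \frac{S(\tau_n)S(t)f-S(t)f}{\tau_n}
  &\leq\frac{S(t)(f+\tau_n(g+p_m))-S(t)f}{\tau_n} \\
  &\leq\frac{S(t)(f+\lambda g+\lambda p_m)-S(t)f}{\lambda}.
 \end{align*}
 The last function is continuous and independent of $n$. Hence, it dominates the
 $\Gamma$-limit superior of the left-hand side. We let $m\to\infty$, using
 Lemma~\ref{lem:convex}(iii), and take the infimum over $\lambda>0$ to obtain
 inequality~\eqref{eq:chain}.

 Second, since $\AG^+f\leq\frac{c}{\kappa}$, the sequence $(\AG^+f-g_n)_{n\in\N}$ is
 bounded above. By Lemma~\ref{lem:major}, there exist $q_n\downarrow 0$ in $\Ck$ with
 $\AG^+f\leq g_n+q_n$. Inequality~\eqref{eq:chain}, subadditivity and
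 equation~\eqref{eq:der} give
 \begin{align*}
  \AG^+S(t)f &\leq S'(t,f)g_n+S'(t,f)q_n \\
  &\leq\frac{S(t)(f+h_ng_n)-S(t)f}{h_n}+\big(S(t)(f+q_n)-S(t)f\big).
 \end{align*}
 The last summand belongs to $\Ck$ and decreases to zero by
 Lemma~\ref{lem:convex}(iii). Thus, the claim follows from Lemma~\ref{lem:major}.
\end{proof}

\subsection{Comparison and uniqueness}

We are now ready to prove the comparison principle~\cite[Theorem~3.6]{BDKN}.

\begin{theorem} \label{thm:comp}
 Let $(S(t))_{t\geq 0}$ be a convex monotone semigroup on $\Ck$, $f\in\LSplus$ and
 $0\leq T_1\leq T_2$. Consider a mapping $u\colon [T_1,T_2]\to\LSplus$ which is bounded
 w.r.t.\ $\|\cdot\|_\kappa$ and satisfies $S(T_1)f\leq u(T_1)$ as well as
 $\Glimsup_{s\to t}u(s)\leq u(t)$ for all $t\in [T_1,T_2]$. If
 \begin{align}
  \limsup_{h\downarrow 0}\Big\|\Big(\frac{u(t+h)-u(t)}{h}\Big)^-\Big\|_\kappa &<\infty,
    \label{eq:lower} \\
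  \Glimsup_{h\downarrow 0}\Big(\AG^+u(t)-\frac{u(t+h)-u(t)}{h}\Big) &\leq 0
    \label{eq:super}
 \end{align}
 for all $t\in [T_1,T_2)$, then $S(t)f\leq u(t)$ for all $t\in [T_1,T_2]$.
\end{theorem}
\begin{proof}
 It holds $S(t)f\leq S(t-T_1)u(T_1)$ for all $t\geq T_1$. After a shift in time, it is
 therefore enough to show $S(t)u(0)\leq u(t)$ in the case $T_1=0<t\leq T_2$. We fix such
 a time $t$ and a point $x\in X$ and define
 \[ w(r,s):=\big(S(r)u(s)\big)(x) \quad\mbox{for all } r\geq 0 \mbox{ and } s\in [0,t]. \]
 By Lemma~\ref{lem:convex}(i), the function $w$ is bounded on bounded sets. We have to
 prove that $w(t,0)\leq w(0,t)$.

 First, we show that $w$ is upper semicontinuous and thus Borel measurable. Let
 $(r_n,s_n)\to (r,s)$. Lemma~\ref{lem:major} provides $q_m\downarrow 0$ in $\Ck$ with
 $u(s_n)\leq u(s)+q_m$ for all $n\geq m$. Condition~\ref{S4} and
 Lemma~\ref{lem:convex}(iii) imply
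 \[ \limsup_{n\to\infty}w(r_n,s_n)\leq\big(S(r)(u(s)+q_m)\big)(x)\downarrow w(r,s)
    \quad\mbox{as } m\to\infty. \]

 Second, we show that
 \begin{equation} \label{eq:L1}
  \lim_{h\downarrow 0}\int_0^t\frac{\big(w(r+h,s)-w(r,s+h)\big)^+}{h}\,\d r=0
  \quad\mbox{for all } s\in [0,t).
 \end{equation}
 Fix $s\in [0,t)$. By $u(s)\in\LSplus$ and condition~\eqref{eq:lower}, there exists
 $c\geq 0$ such that $S(h)u(s)\leq u(s)+\frac{ch}{\kappa}$ and
 $u(s+h)\geq u(s)-\frac{ch}{\kappa}$ for all small $h>0$. Hence,
 Lemma~\ref{lem:convex}(ii) yields $C_s\geq 0$ and $\eta_s\in (0,t-s)$ with
 \begin{equation} \label{eq:bound}
  w(r+h,s)-w(r,s)\leq C_sh \quad\mbox{and}\quad w(r,s+h)-w(r,s)\geq -C_sh
 \end{equation}
 for all $r\in [0,t]$ and $h\in [0,\eta_s]$. For every sequence $h_n\to 0$ in
 $(0,\eta_s]$, the conditions~\eqref{eq:lower} and~\eqref{eq:super} allow us to apply
 Lemma~\ref{lem:chain} to the function $u(s)$ and $g_n:=(u(s+h_n)-u(s))/h_n$. For every
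 $r\in [0,t]$, this gives the second inequality in
 \[ \limsup_{h\downarrow 0}\frac{w(r+h,s)-w(r,s)}{h}
    \leq\big(\AG^+S(r)u(s)\big)(x)
    \leq\liminf_{h\downarrow 0}\frac{w(r,s+h)-w(r,s)}{h}, \]
 while the first one holds by definition of $\AG^+$. Together with
 inequality~\eqref{eq:bound}, it follows that the integrand in equation~\eqref{eq:L1}
 takes values in $[0,2C_s]$ and tends to zero for every $r\in [0,t]$. Dominated
 convergence yields equation~\eqref{eq:L1}.

 Third, we average in time. Let $\delta\in (0,\eta_0]$ and
 \[ v\colon [0,t-\delta]\to\R,\; s\mapsto\int_{t-\delta}^t w(r-s,s)\,\d r. \]
 The first part and Fatou's lemma show that $v$ is upper semicontinuous. For
 $0\leq s<s+h\leq t-\delta$, a change of variables gives
 \[ v(s)-v(s+h)=\int_{t-\delta-s-h}^{t-s-h}\big(w(r+h,s)-w(r,s+h)\big)\,\d r. \]
 The domain of integration is contained in $[0,t]$, so that equation~\eqref{eq:L1}
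 implies
 \[ \liminf_{h\downarrow 0}\frac{v(s+h)-v(s)}{h}\geq 0
    \quad\mbox{for all } s\in [0,t-\delta). \]
 For every $\epsilon>0$, the upper semicontinuous function $s\mapsto v(s)+\epsilon s$
 has a maximizer in $[0,t-\delta]$ which, by the previous inequality, can only be
 $t-\delta$. Letting $\epsilon\downarrow 0$, we obtain $v(0)\leq v(t-\delta)$.
 Combined with the first inequality in~\eqref{eq:bound} for $s=0$, this yields
 \[ w(t,0)-C_0\delta\leq\frac{v(0)}{\delta}\leq\frac{v(t-\delta)}{\delta}
    \leq\sup_{r\in [0,\delta]}w(r,t-\delta). \]
 Since $w$ is upper semicontinuous, $w(t,0)\leq w(0,t)$ follows as $\delta\downarrow 0$.
\end{proof}

Lemma~\ref{lem:chain} also shows that an orbit starting in the domain of the generator
satisfies the supersolution inequality at all later times. This leads
to~\cite[Theorem~3.7]{BDKN}.

\begin{theorem} \label{thm:comp2}
 Let $(S(t))_{t\geq 0}$ and $(T(t))_{t\geq 0}$ be convex monotone semigroups on $\Ck$
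 with upper $\Gamma$-generators $\AG^+$ and $\BG^+$, and let $B$ be the generator of
 $(T(t))_{t\geq 0}$. If $\D\subset\LT\cap\LSplus$ is invariant under $(T(t))_{t\geq 0}$
 and $\AG^+f\leq\BG^+f$ for all $f\in\D$, then
 \[ S(t)f\leq T(t)f \quad\mbox{for all } t\geq 0 \mbox{ and } f\in\D\cap D(B). \]
\end{theorem}
\begin{proof}
 Let $f\in\D\cap D(B)$. The orbit $u(t):=T(t)f$ stays in $\LT\cap\LSplus$ and therefore
 satisfies condition~\eqref{eq:lower}. It is bounded on bounded intervals by
 Lemma~\ref{lem:convex}(i), and $\Glimsup_{s\to t}u(s)\leq u(t)$ holds by
 condition~\ref{S4}. For $0<h_n\to 0$, the sequence $g_n:=(T(h_n)f-f)/h_n$ is bounded
 and converges to $Bf$ uniformly on compact sets. Hence, $g_n(x_n)\to (Bf)(x)$ whenever
 $x_n\to x$, which implies $\BG^+f=Bf$ and $\Glimsup_{n\to\infty}(\BG^+f-g_n)=0$. Since
 $T(t)(f+h_ng_n)=u(t+h_n)$, Lemma~\ref{lem:chain} for the semigroup $(T(t))_{t\geq 0}$
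 gives
 \[ \Glimsup_{n\to\infty}\Big(\BG^+u(t)-\frac{u(t+h_n)-u(t)}{h_n}\Big)\leq 0
    \quad\mbox{for all } t\geq 0. \]
 In view of $\AG^+u(t)\leq\BG^+u(t)$, condition~\eqref{eq:super} is satisfied and
 Theorem~\ref{thm:comp} applies on every interval $[0,T_2]$.
\end{proof}

If the assumptions also hold with the two semigroups interchanged, their orbits
coincide for all initial values in $\D\cap D(A)\cap D(B)$. We conclude with a comment
on the step of the original proof that is replaced by the average in time.

\begin{remark} \label{rem:gap}
 In~\cite{BDKN}, the dependence of $S(t-s-h)$ on $h$ is treated by
 means of~\cite[Theorem~C.3]{BDKN}. That statement concerns convex monotone functionals
 $\phi_n\colon\Ck\to\R$ with $\phi_n(0)=0$ which are uniformly bounded on bounded sets
 and satisfy $\sup_{n\in\N}\phi_n(q_k)\downarrow 0$ whenever $q_k\downarrow 0$. Denoting
 by $\bar\phi_n$ their extensions to upper semicontinuous functions by continuity from
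 above, it asserts that
 \[ \limsup_{n\to\infty}\bar\phi_n(f_n+g_n)\leq\limsup_{n\to\infty}\bar\phi_n(f+g_n)
    \quad\mbox{with}\quad f:=\Glimsup_{n\to\infty}f_n \]
 for bounded sequences $(f_n)_{n\in\N}$ and $(g_n)_{n\in\N}$ of upper semicontinuous
 functions. Now, let $X:=\R$, $\kappa\equiv 1$ and
 \[ \phi_n(g):=g\big(\tfrac{1}{n}\big), \qquad f_n(x):=(1-|nx-1|)^+, \qquad g_n:=0. \]
 The assumptions hold by Dini's theorem on $[0,1]$, the extension $\bar\phi_n$ is again
 the evaluation at $\frac{1}{n}$, and $f=\one_{\{0\}}$. Thus, the left-hand side equals
 one and the right-hand side equals zero. These functionals are of the type that occurs
 in the original proof, since $\phi_n(g)=(S(1-\frac{1}{n})g)(1)$ for the shift semigroup
 $(S(t)g)(x):=g(x-t)$. Theorem~\ref{thm:comp} and Theorem~\ref{thm:comp2} show that the
 two comparison results of~\cite[Section~3]{BDKN} are nevertheless correct as stated.
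\end{remark}

\appendix

\section{$\Gamma$-convergence and continuous majorants}

The next lemma is the link between $\Gamma$-convergence and condition~\ref{S1}.

\begin{lemma} \label{lem:major}
 For functions $f_n\colon X\to [-\infty,\infty)$, $n\in\N$, the following are
 equivalent:
 \begin{enumerate}
  \item $(f_n)_{n\in\N}$ is bounded above and $\Glimsup_{n\to\infty}f_n\leq 0$.
  \item There exists $(q_n)_{n\in\N}\subset\Ck$ with $q_n\downarrow 0$ and $f_n\leq q_n$
   for all $n\in\N$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 If~(ii) holds, then $f_n\leq q_1$ for all $n\in\N$, and $x_n\to x$ implies
 $\limsup_{n\to\infty}f_n(x_n)\leq q_m(x)$ for all $m\in\N$. This shows~(i).

 Conversely, suppose that~(i) holds. Let $c:=\sup_{n\in\N}\|f_n^+\|_\kappa$ and
 \[ q_n(x):=\frac{1}{\kappa(x)}\sup_{k\geq n}\sup_{y\in X}
    \big((\kappa f_k^+)(y)-n\,d(x,y)\big). \]
 The function $\kappa q_n$ is $n$-Lipschitz with values in $[0,c]$, so that $q_n\in\Ck$.
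 Moreover, $f_n\leq q_n$ and $q_{n+1}\leq q_n$. Assume that there exist $x\in X$ and
 $\epsilon>0$ with $(\kappa q_n)(x)>\epsilon$ for all $n\in\N$. Then, we can choose
 $k_n\geq n$ and $y_n\in X$ with
 \[ \epsilon+n\,d(x,y_n)<(\kappa f_{k_n})(y_n)\leq c. \]
 Hence, $y_n\to x$ and $\liminf_{n\to\infty}f_{k_n}(y_n)\geq\epsilon/\kappa(x)$. We pass
 to a subsequence along which $k_n$ is strictly increasing and define $x_{k_n}:=y_n$ and
 $x_k:=x$ for all other indices. Then, $x_k\to x$ and
 $\limsup_{k\to\infty}f_k(x_k)>0$, which contradicts~(i).
\end{proof}

\section{Elementary consequences of convexity}

The following facts are standard, cf.~\cite{DKN23} and~\cite[Appendix~B]{BDKN}. We
include their proofs for completeness.

\begin{lemma} \label{lem:convex}
 Let $(S(t))_{t\geq 0}$ be a convex monotone semigroup on $\Ck$, $f\in\Ck$ and
 $c,T\geq 0$.
 \begin{enumerate}
  \item It holds
   $\sup\{\|S(t)g\|_\kappa\colon t\in [0,T],\, g\in\Ck,\, \|g\|_\kappa\leq c\}<\infty$.
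  \item There exists $C\geq 0$ with
   $\|S(t)(f\pm\frac{ch}{\kappa})-S(t)f\|_\kappa\leq Ch$ for all $t\in [0,T]$ and
   $h\in [0,1]$.
  \item If $q_n\downarrow 0$ in $\Ck$, then $S(t)(f+q_n)\downarrow S(t)f$ for all
   $t\geq 0$.
  \item The quotient in equation~\eqref{eq:der} is non-decreasing in $h$, its infimum is
   real-valued, and $S'(t,f)(g_1+g_2)\leq S'(t,f)g_1+S'(t,f)g_2$ for all $t\geq 0$ and
   $g_1,g_2\in\Ck$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Condition~\ref{S1} implies $S(t)0=0$ and therefore $-S(t)g\leq S(t)(-g)$. By
 monotonicity, $|S(t)g|\leq S(t)\frac{c}{\kappa}$ whenever $\|g\|_\kappa\leq c$, so that
 part~(i) follows from condition~\ref{S3}. Part~(ii) follows from part~(i) and
 \begin{align*}
  0\leq S(t)f-S(t)\big(f-\tfrac{ch}{\kappa}\big)
  &\leq S(t)\big(f+\tfrac{ch}{\kappa}\big)-S(t)f \\
  &\leq h\big(S(t)\big(f+\tfrac{c}{\kappa}\big)-S(t)f\big).
 \end{align*}
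 For part~(iii), we let first $n\to\infty$ and then $\lambda\downarrow 0$ in
 \[ S(t)f\leq S(t)(f+q_n)
    \leq (1-\lambda)S(t)\tfrac{f}{1-\lambda}+\lambda S(t)\tfrac{q_n}{\lambda},
    \qquad\lambda\in (0,1). \]
 Here, we use condition~\ref{S1} and the continuity of the convex function
 $\R\to\R$, $a\mapsto (S(t)(af))(x)$. Finally, the first two claims in part~(iv) hold
 because $\R\to\R$, $h\mapsto (S(t)(f+hg))(x)$ is convex. For the third one, we subtract
 $S(t)f$ from
 \[ S(t)\big(f+h(g_1+g_2)\big)\leq\tfrac{1}{2}S(t)(f+2hg_1)+\tfrac{1}{2}S(t)(f+2hg_2), \]
 divide by $h$ and let $h\downarrow 0$.
\end{proof}

\end{document}
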